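\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\eps}{\epsilon}

\title{A short proof of multi-dimensional state space collapse\\ in redundancy systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the heavy-traffic theorem of Cardinaels, Borst and van Leeuwaarden for redundancy systems with arbitrary compatibility constraints and no complete resource pooling. We write the normalizing constant of the stationary distribution as one integral, with one variable per server, and apply dominated convergence. The limit is described by $K$ independent exponential random variables, one per bottleneck, conditioned to respect the partial order of the bottlenecks. The known mixture and non-mixture representations follow by linear changes of variables. The same argument covers both cancellation mechanisms, non-critical job types, general directions of approach and all joint moments. It also shows that the non-mixture representation holds exactly when the partial order is a forest, which corrects the hypothesis under which it was first stated.
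\end{abstract}

\section{Introduction}

In this paper we revisit the steady-state behavior of parallel-server systems with redundancy when several capacity constraints become tight at once. Under the complete resource pooling (CRP) condition there is one bottleneck, and the scaled queue length vector collapses onto a line. Cardinaels, Borst and van Leeuwaarden~\cite{CBL24} determined the limit without this condition. They showed that it is a mixture of linear combinations of $K$ independent exponential random variables, and that for a large class of systems the mixture reduces to a single combination. Our aim is to obtain both statements from one elementary limit.

The idea can be seen in the N-model. Type-1 jobs may use servers 1 and 2, type-2 jobs only server 2, and the arrival rates are $\lambda_i=(1-\eps)\mu_i$, with $\mu_i$ the speed of server $i$. Suppose that redundant copies are canceled when one copy completes. We will see that the stationary queue lengths can be sampled in two steps. First draw $(x_1,x_2)\in\R_+^2$ from the density proportional to
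\[
\exp\bigl(-\mu_1(x_1-x_2)^+\bigr)\,
\exp\bigl(-\eps\mu_1\min(x_1,x_2)-\eps\mu_2x_2\bigr).
\]
Then let $Q_1$ and $Q_2$ be independent Poisson variables with means $\lambda_1\min(x_1,x_2)$ and $\lambda_2x_2$. On the scale $x=w/\eps$, the first factor turns into the constraint $w_1\le w_2$, and the second into $e^{-\mu_1w_1-\mu_2w_2}$. Under this limiting density the variables $w_1$ and $w_2-w_1$ are independent and exponential, with rates $\mu_1+\mu_2$ and $\mu_2$. Hence
\[
\eps(Q_1,Q_2)\overset{d}{\to}(p_1U,\;p_2U+U'),\qquad p_i=\frac{\mu_i}{\mu_1+\mu_2},
\]
with $U,U'$ independent unit exponentials. For a general compatibility graph the first factor becomes a set of order constraints, and the rest of the picture is unchanged.

Our starting point is the product-form stationary distribution, due to Gardner \emph{et al.}~\cite{Gardner} for cancel-on-completion, and to Adan \& Weiss~\cite{AW} and Adan \emph{et al.}~\cite{AKRW} for cancel-on-start. Cardinaels \emph{et al.}~\cite{CBL22} summed it into a probability generating function (PGF) with one term for every ordered list of distinct job types, and used this to treat CRP scenarios. The proof in~\cite{CBL24} selects the terms with the highest-order pole, groups them by topological order, and recombines the groups through an inductively proved identity. The CRP components and their directed acyclic graph (DAG) come from Af\`eche \emph{et al.}~\cite{ACG}, who computed limiting mean waiting times. Hillas \emph{et al.}~\cite{HCG} extended that computation to general directions of approach.

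We replace the sum over lists by an integral. Writing a normalizing constant as an integral in order to find its asymptotics is an established method for closed queueing networks; see McKenna \emph{et al.}~\cite{MMR} and Casale~\cite{Casale}. We are not aware of an earlier occurrence of the formula used here (Lemma~\ref{lem:integral}), in which a job type contributes the minimum of the variables of its servers. The subdivision of the cone of a partial order by linear extensions goes back to Stanley~\cite{Stanley}. Its use for evaluating sums over linear extensions, and the special role of forests, can be found in Boussicault \emph{et al.}~\cite{BFLR}. The product form is the only queueing result that we take as given.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:prelim} collects the preliminaries. The main results are stated, discussed and proved in Section~\ref{sec:main}, and Section~\ref{sec:outlook} contains a brief outlook. Numbered statements of~\cite{CBL24} refer to its arXiv version.

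\section{Model description}\label{sec:model}

There are $N$ servers, and server $n$ works at speed $\mu_n>0$ in order of arrival. A job type is a non-empty set $S\subseteq\{1,\dots,N\}$ of compatible servers, and $\cS$ is the set of job types. We discard servers that belong to no type. Type-$S$ jobs arrive in independent Poisson streams of rates $\lambda_S>0$. Each job places a copy at every compatible server, and the copies have independent unit exponential sizes.

Under \emph{cancel-on-completion} (c.o.c.) a job leaves when one of its copies is finished. Under \emph{cancel-on-start} (c.o.s.) the other copies are removed when one copy enters service, and a job that finds several compatible servers idle takes the one that has been idle longest. In steady state, $Q_S$ is the number of type-$S$ jobs in the system and $\tilde Q_S$ the number of them that are waiting.

For $\cT\subseteq\cS$ we let $\mu(\cT)$ be the total speed of the servers in $\bigcup\cT=\bigcup_{S\in\cT}S$. For a vector indexed by job types, such as $\lambda$, we write $\lambda(\cT)=\sum_{S\in\cT}\lambda_S$. Products of such vectors are taken entrywise. Throughout, $U_1,U_2,\dots$ are independent unit exponential random variables.

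\section{Preliminaries}\label{sec:prelim}

\subsection{Stability and product form}

For a finite, possibly empty, sequence $c=(c_1,\dots,c_m)$ of job types and a list $u=(u_1,\dots,u_l)$ of distinct servers, put
\[
\Phi_\lambda(c)=\prod_{i=1}^m\frac{\lambda_{c_i}}{\mu(\{c_1,\dots,c_i\})},
\qquad
\alpha_\lambda(u)=\prod_{i=1}^l\frac{\mu_{u_i}}{\lambda(\{S: S\cap\{u_1,\dots,u_i\}\ne\emptyset\})}.
\]

\begin{proposition}[Product form {\cite{Gardner}, \cite[Section 2]{AKRW}}]\label{prop:pf}
Suppose that $\lambda(\cT)<\mu(\cT)$ for all non-empty $\cT\subseteq\cS$. Then both systems are stable.
\begin{enumerate}
\item Under c.o.c., the stationary probability that the jobs present have types $c$, oldest first, is proportional to $\Phi_\lambda(c)$.
\item Under c.o.s., the stationary probability that the waiting jobs have types $c$ and the idle servers are $u$, longest idle first, is proportional to $\alpha_\lambda(u)\Phi_\lambda(c)$. The possible states are those in which no $c_i$ contains a server of $u$.
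\end{enumerate}
\end{proposition}

\subsection{Heavy-traffic regime}

Fix a positive vector $\lambda^*=(\lambda^*_S)_{S\in\cS}$ on the boundary of the stability region. Thus
\[
\Delta(\cT)\coloneqq\mu(\cT)-\lambda^*(\cT)\ge0\qquad\text{for all }\cT\subseteq\cS,
\]
with equality for at least one non-empty $\cT$. The non-empty sets with equality are called \emph{critical}. We fix a positive vector $\gamma$, give the system the arrival rates
\[
\lambda^\eps=\lambda^*-\eps\gamma,
\]
and let $\eps\downarrow0$. The choice $\gamma=\lambda^*$ keeps the type fractions $p_S=\lambda^*_S/\lambda^*(\cS)$ fixed. This is the regime of \cite[Section 4]{CBL24}, whose scaling factor is our $\eps$. General $\gamma$ is the regime of \cite[Appendix C]{CBL24}.

\subsection{CRP components}

A \emph{flow} is an array $f_{S,n}\ge0$, vanishing for $n\notin S$, such that
\[
\sum_nf_{S,n}=\lambda^*_S,\qquad s_n\coloneqq\mu_n-\sum_Sf_{S,n}\ge0 .
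\]
We call $s_n$ the slack of server $n$. Since $\Delta\ge0$, a flow exists by the max-flow min-cut theorem. The \emph{residual matching} is the bipartite graph of the pairs $(S,n)$ that are used by some flow. Taking an average of flows, we fix one flow $f$ that uses all these pairs.

\begin{definition}[CRP components and their graph \cite{ACG}]
The connected components of the residual matching in which no server has slack are the \emph{CRP components} $(\cC_k,\cZ_k)$, $k=1,\dots,K$, with type sets $\cC_k$ and server sets $\cZ_k$. All remaining types and servers are collected in $\cC_0$ and $\cZ_0$. For distinct $j,k\ge1$ we draw an arc $k\to j$ if a type in $\cC_k$ contains a server in $\cZ_j$.
\end{definition}

Every type, and every server without slack, lies on an edge of the residual matching. In particular $\cC_k$ and $\cZ_k$ are non-empty for $k\ge1$. A set $D\subseteq\{1,\dots,K\}$ is \emph{closed} if no arc leaves it, and we write $\cC(D)=\bigcup_{k\in D}\cC_k$. A \emph{topological order} is a permutation $\sigma$ all of whose initial segments $D^\sigma_k=\{\sigma(1),\dots,\sigma(k)\}$ are closed.

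The next lemma is known (see \cite{ACG} and \cite[Theorem 3.1]{CBL24}), and we include a direct proof.

\begin{lemma}\label{lem:dag}
\textup{(i)} The arcs form a DAG, and no type outside $\cC_0$ contains a server in $\cZ_0$.
\textup{(ii)} The critical sets are the sets $\cC(D)$ with $D$ non-empty and closed.
\end{lemma}

\begin{proof}
(i) Allow steps from a type to any of its servers, and from a server to a type along the residual matching. Within a connected component every vertex can be reached from every other. If (i) fails, some step $(S,n)$ outside the residual matching therefore lies on a cycle, or on a path from a server to a server with slack. Raise $f$ by a small amount on the type-to-server steps and lower it by the same amount on the other steps. This gives a flow that uses $(S,n)$, a contradiction.

(ii) By the definition of a flow,
\begin{equation}\label{eq:Delta}
\Delta(\cT)=\sum_{n\in\bigcup\cT}\Bigl(s_n+\sum_{S\notin\cT}f_{S,n}\Bigr).
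\end{equation}
This vanishes exactly when each server in $\bigcup\cT$ has no slack and has all its residual neighbors in $\cT$. In that case each connected component that meets $\bigcup\cT$ has no slack and has all its types in $\cT$, so $\cT=\cC(D)$ with $D$ closed. Conversely, if $D$ is closed, then $\bigcup\cC(D)=\bigcup_{k\in D}\cZ_k$ by (i), and \eqref{eq:Delta} vanishes for $\cT=\cC(D)$.
\end{proof}

It follows that $K\ge1$ is the maximal length of a chain of critical sets. The chains of this length are $\cC(D^\sigma_1)\subsetneq\dots\subsetneq\cC(D^\sigma_K)$, with $\sigma$ a topological order.

\section{Main results}\label{sec:main}

Define the cone
\[
\cW=\{w\in\R_+^K: w_j\ge w_k\text{ for every arc }k\to j\}
\]
and the integral
\[
L(\gamma)=\int_{\cW}\exp\Bigl(-\sum_{k=1}^K\gamma(\cC_k)w_k\Bigr)dw .
\]
Since the graph is acyclic, $\cW$ has non-empty interior, and $0<L(\gamma)<\infty$. Let $W$ be a random point of $\cW$ with density proportional to this integrand. Equivalently, $W$ consists of independent exponential variables with rates $\gamma(\cC_k)$, conditioned to lie in $\cW$. Put $W_0=0$ and
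\[
X_S=\lambda^*_SW_k\qquad\text{for }S\in\cC_k,\quad 0\le k\le K .
\]

\begin{theorem}[Heavy-traffic limit]\label{th:limit}
Under both c.o.c.\ and c.o.s., $\eps(Q_S)_{S\in\cS}$ converges to $X=(X_S)_{S\in\cS}$ as $\eps\downarrow0$, in distribution and with all joint moments.
\end{theorem}

The next two theorems put $X$ in the forms found in~\cite{CBL24}. For non-empty $\cT\subseteq\cS$ define the vector
\[
v(\cT)=\Bigl(\frac{\lambda^*_S\one\{S\in\cT\}}{\gamma(\cT)}\Bigr)_{S\in\cS}.
\]
Let $\mathcal N_K$ be the set of lists $\bT=[T_1,\dots,T_m]$ of distinct types for which $K$ of the initial segments $\bT_{\le i}=\{T_1,\dots,T_i\}$ are critical. Denote these segments by $\cT_1(\bT)\subsetneq\dots\subsetneq\cT_K(\bT)$, and give $\bT$ the weight
\[
\omega(\bT)=\prod_{i=1}^m\lambda^*_{T_i}\;
\prod_{i:\,\Delta(\bT_{\le i})>0}\frac1{\Delta(\bT_{\le i})}\;
\prod_{k=1}^K\frac1{\gamma(\cT_k(\bT))}.
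\]

\begin{theorem}[Mixture representation]\label{th:mixture}
Draw $\bT\in\mathcal N_K$ with probability proportional to $\omega(\bT)$, independently of $U_1,\dots,U_K$. Then
\[
X\overset d=\sum_{k=1}^KU_k\,v(\cT_k(\bT)).
\]
\end{theorem}

For $\gamma=\lambda^*$, the vector $v(\cT)$ has entries $p_S\one\{S\in\cT\}/p(\cT)$. Moreover $\gamma(\cT)=\mu(\cT)$ on critical sets, so that $\omega(\bT)$ is the weight $\beta(\bT)$ of~\cite{CBL24}. Theorems~\ref{th:limit} and~\ref{th:mixture} thus give \cite[Theorem 4.1]{CBL24}, and for general $\gamma$ they give \cite[Proposition C.1]{CBL24}. When $\gamma=\lambda^*$ the entries of each $v(\cT)$ add up to one, so the scaled total number of jobs tends to the Erlang variable $U_1+\dots+U_K$.

Now let $D_k$ be the set of indices that can be reached from $k$ in the DAG, including $k$ itself, and let $V_k=\cC(D_k)$.

\begin{condition}[Forest]\label{cond:forest}
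Any two of the sets $D_1,\dots,D_K$ are nested or disjoint.
\end{condition}

\begin{theorem}[Non-mixture representation]\label{th:forest}
The identity
\begin{equation}\label{eq:forest}
X\overset d=\sum_{k=1}^KU_k\,v(V_k)
\end{equation}
holds if and only if Condition~\ref{cond:forest} is satisfied.
\end{theorem}

\subsection{Discussion}

Formula~\eqref{eq:forest} is the limit in \cite[Theorems 4.2 and C.1]{CBL24}. It is stated there under Assumption~1, which asks that the sets $D_r$ belonging to the roots $r$ of the DAG be disjoint. The induction in \cite[Lemma 4.4]{CBL24} deletes a root and then uses the assumption again, so it needs the assumption on every closed set. That requirement is equivalent to Condition~\ref{cond:forest}. Indeed, two roots of a closed set have non-nested sets $D_i,D_j$, and conversely, if $D_i,D_j$ are not nested, then $i$ and $j$ are the roots of the closed set $D_i\cup D_j$. The following example shows that the distinction matters.

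\begin{example}
Take four unit-speed servers and the types $\{1\}$, $\{1,2\}$, $\{1,3\}$ and $\{2,3,4\}$, with $\lambda^*_S=\gamma_S=1$. The only flow sends the $k$th type to server $k$. Hence $K=4$, and the arcs are $4\to2$, $4\to3$, $2\to1$ and $3\to1$. There is a single root, so Assumption~1 of~\cite{CBL24} holds. The critical sets in either longest chain contain the type $\{1\}$ and have sizes $1,2,3,4$. Theorem~\ref{th:mixture} therefore gives $\E X_{\{1\}}=1+\frac12+\frac13+\frac14$, whereas \eqref{eq:forest} would give $1+\frac12+\frac12+\frac14$.
\end{example}

Thus Theorem~\ref{th:forest} establishes the non-mixture formula for every system in which it is true.

The proofs below take a single limit, in Lemma~\ref{lem:limit}. They need no PGF expansion, no comparison of poles and no summation identity. Ordered lists of types appear only in the proof of Theorem~\ref{th:mixture}, because its statement is phrased in terms of them. Theorem~\ref{th:forest} is read off from the shape of $\cW$, without passing through the mixture.

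\subsection{Proof of Theorem~\ref{th:limit}}

Let $F(\lambda)=\sum_c\Phi_\lambda(c)$, where the sum runs over all finite sequences of job types. For $x\in\R^N$ and $S\in\cS$ write
\[
x_S=\min_{n\in S}x_n .
\]

\begin{lemma}[Integral representation]\label{lem:integral}
For every non-negative vector $\lambda$,
\[
F(\lambda)=\mu_1\cdots\mu_N\int_{\R_+^N}\exp\Bigl(\sum_S\lambda_Sx_S-\sum_n\mu_nx_n\Bigr)dx ,
\]
where both sides may be infinite.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_N$ be independent exponential variables with rates $\mu_1,\dots,\mu_N$. For $a_1>\dots>a_m>a_{m+1}=0$,
\[
\mathbb P(\xi_{c_i}>a_i\text{ for all }i)
=\exp\Bigl(-\sum_{i=1}^m\mu(\{c_1,\dots,c_i\})(a_i-a_{i+1})\Bigr),
\]
because $\xi_n$ has to exceed $a_i$ for the first $i$ with $n\in c_i$. Integrating over the gaps $a_i-a_{i+1}$ and multiplying by $\prod_i\lambda_{c_i}$ gives $\Phi_\lambda(c)$. With $\psi(a)=\sum_S\lambda_S\one\{\xi_S>a\}$, the sequences of length $m$ therefore contribute
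\[
\E\int_{a_1>\dots>a_m>0}\psi(a_1)\cdots\psi(a_m)\,da
=\frac1{m!}\,\E\Bigl[\Bigl(\sum_S\lambda_S\xi_S\Bigr)^m\Bigr].
\]
Summing over $m$ yields $F(\lambda)=\E\exp(\sum_S\lambda_S\xi_S)$.
\end{proof}

Under c.o.c., Proposition~\ref{prop:pf} gives $\E\prod_Sz_S^{Q_S}=F(\lambda z)/F(\lambda)$. So the lemma says that the $Q_S$ are independent Poisson variables with means $\lambda_Sx_S$, given a point $x$ drawn from the normalized integrand. This is the description used in the introduction.

\begin{lemma}[Asymptotics of the integral]\label{lem:limit}
There is a constant $\kappa\in(0,\infty)$ such that, for every positive vector $\eta$ and all $\eta^\eps\to\eta$,
\[
\eps^KF(\lambda^*-\eps\eta^\eps)\to\kappa L(\eta)\qquad\text{as }\eps\downarrow0 .
\]
\end{lemma}

\begin{proof}
The flow allows us to write the exponent at criticality as a sum of terms that are non-negative on $\R_+^N$:
\begin{equation}\label{eq:H}
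H(x)\coloneqq\sum_n\mu_nx_n-\sum_S\lambda^*_Sx_S
=\sum_{S,n}f_{S,n}(x_n-x_S)+\sum_ns_nx_n .
\end{equation}
Choose a server $n_k\in\cZ_k$ for each $k\ge1$, and substitute
\[
x_n=w_k/\eps+y_n\qquad(n\in\cZ_k,\ 0\le k\le K),
\]
with $w_0=0$ and $y_{n_1}=\dots=y_{n_K}=0$. The free variables are $(w,y)\in\R^K\times\R^{N-K}$, and the Jacobian is $\eps^{-K}$. By Lemma~\ref{lem:integral},
\[
\frac{\eps^KF(\lambda^*-\eps\eta^\eps)}{\mu_1\cdots\mu_N}=\iint g_\eps\,dw\,dy,
\qquad
g_\eps=\one\{x\ge0\}\,e^{-H(x)-\eps\sum_S\eta^\eps_Sx_S}.
\]

\emph{Domination.} Let $x\ge0$, so that $w\ge0$, and let $\delta$ be the smallest positive number among the $f_{S,n}$ and $s_n$. Any type or server $i\in\cC_k\cup\cZ_k$ is joined by a path in the residual matching to $n_k$ if $k\ge1$, and to a server with slack if $k=0$. Keep in~\eqref{eq:H} only the terms of this path, and for $k=0$ the slack term at its end. The triangle inequality gives
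\begin{equation}\label{eq:path}
|x_i-w_k/\eps|\le H(x)/\delta .
\end{equation}
For servers this says that $\|y\|_\infty\le H(x)/\delta$. For types it shows that $\eps\sum_S\eta^\eps_Sx_S$ differs from $\sum_{k\ge1}\eta^\eps(\cC_k)w_k$ by at most $\eps\eta^\eps(\cS)H(x)/\delta$. For small $\eps$ this is at most $H(x)/2$, and $\eta^\eps\ge\eta/2$. Hence
\begin{equation}\label{eq:dom}
g_\eps\le e^{-\frac12H(x)-\frac12\sum_k\eta(\cC_k)w_k}
\le e^{-\frac\delta2\|y\|_\infty-\frac12\sum_k\eta(\cC_k)w_k},
\end{equation}
and the last function is integrable over $\R_+^K\times\R^{N-K}$.

\emph{Pointwise limit.} Fix $(w,y)$. Ignoring a null set, we may assume that $w_1,\dots,w_K$ are positive and distinct.

If $w\notin\cW$, some type $S\in\cC_k$ contains a server $n\in\cZ_j$ with $w_j<w_k$. Then $x_S\le w_j/\eps+y_n$, so \eqref{eq:path} gives $H(x)\ge\delta((w_k-w_j)/\eps-y_n)$ whenever $x\ge0$. Thus $g_\eps\to0$ by~\eqref{eq:dom}.

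If $w\in\cW$ and $S\in\cC_k$ with $0\le k\le K$, then every server of $S$ outside $\cZ_k$ lies in some $\cZ_j$ with $w_j>w_k$, by Lemma~\ref{lem:dag}(i). For small $\eps$ we therefore have
\begin{equation}\label{eq:min}
x_S=w_k/\eps+\bar y_S,\qquad \bar y_S\coloneqq\min_{n\in S\cap\cZ_k}y_n .
\end{equation}
Flow runs only from $\cC_k$ to $\cZ_k$, and slack occurs only in $\cZ_0$. So $w$ cancels from~\eqref{eq:H}, and $H(x)$ equals a function $h(y)$ of $y$ alone. Consequently
\[
g_\eps\to\varphi(y)\,e^{-\sum_k\eta(\cC_k)w_k},
\qquad
\varphi(y)\coloneqq\one\{y_n\ge0\text{ for all }n\in\cZ_0\}\,e^{-h(y)} .
\]
Dominated convergence proves the lemma with $\kappa=\mu_1\cdots\mu_N\int\varphi(y)\,dy$. This constant does not involve $\eta$. It is clearly positive, and it is finite by~\eqref{eq:dom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Take $t\in\R^{\cS}$ such that $\eta=\gamma+\lambda^*t$ is positive, and let $z_S=e^{-\eps t_S}$. Then $\lambda^\eps z=\lambda^*-\eps\eta^\eps$ with $\eta^\eps\to\eta$. Under c.o.c., Lemma~\ref{lem:limit} gives
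\begin{equation}\label{eq:mgf}
\E\,e^{-\eps\sum_St_SQ_S}=\frac{F(\lambda^\eps z)}{F(\lambda^\eps)}
\to\frac{L(\gamma+\lambda^*t)}{L(\gamma)}=\E\,e^{-\sum_St_SX_S}.
\end{equation}
The moment generating functions thus converge in a neighborhood of the origin. This implies convergence in distribution and of all joint moments.

Under c.o.s., a list $u$ of idle servers excludes the types that meet $u$ from the queue, which amounts to setting their rates to zero in $F$. By Proposition~\ref{prop:pf} and Lemma~\ref{lem:integral}, $\E\prod_Sz_S^{\tilde Q_S}$ is then the same ratio of integrals as before, with the additional factor
\[
r_\eps(x)=\sum_u\alpha_{\lambda^\eps}(u)\exp\Bigl(-\sum_{S\text{ meets }u}\lambda^\eps_Sz_Sx_S\Bigr)
\]
in the integrand (with $z=1$ in the denominator). This finite sum is uniformly bounded for small $\eps$, and it is at least $1$ because of the empty list. In~\eqref{eq:min} we have $x_S\to\infty$ for $S\notin\cC_0$ and $x_S=\bar y_S$ for $S\in\cC_0$. So $r_\eps$ tends to a function $r(y)$ that involves neither $w$ nor $t$. The only effect on the proof of Lemma~\ref{lem:limit} is to replace $\varphi$ by $\varphi r$. This changes $\kappa$, which cancels in the ratio. Hence \eqref{eq:mgf} holds for $\tilde Q$, and also for $Q$, since $0\le Q_S-\tilde Q_S\le N$.
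\end{proof}

\subsection{Proofs of Theorems~\ref{th:mixture} and~\ref{th:forest}}

Both proofs use the same substitution. Let $B_1,\dots,B_K$ be closed sets whose indicator vectors $\one_{B_k}\in\R^K$ form a matrix of determinant $\pm1$, and let $\cK\subseteq\cW$ be the cone they span. For $w=\sum_ka_k\one_{B_k}$ we have $\sum_k\gamma(\cC_k)w_k=\sum_k\gamma(\cC(B_k))a_k$. Given $W\in\cK$, the coordinates $a_k$ are therefore independent and exponential with rates $\gamma(\cC(B_k))$. It follows that
\begin{equation}\label{eq:cone}
\begin{gathered}
\mathbb P(W\in\cK)=\frac1{L(\gamma)}\prod_{k=1}^K\frac1{\gamma(\cC(B_k))},\\
(X\mid W\in\cK)\overset d=\sum_{k=1}^KU_k\,v(\cC(B_k)).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:mixture}]
Up to null sets, $\cW$ is the disjoint union of the cones $\{w_{\sigma(1)}\ge\dots\ge w_{\sigma(K)}\ge0\}$ over the topological orders $\sigma$. By~\eqref{eq:cone} with $B_k=D^\sigma_k$, the vector $X$ is a mixture of the variables $\sum_kU_kv(\cC(D_k^\sigma))$, with weights proportional to $\prod_k\gamma(\cC(D^\sigma_k))^{-1}$.

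It remains to see that $\omega$ assigns the same weights. By Lemma~\ref{lem:dag}, a list in $\mathcal N_K$ is specified by three free choices: a topological order $\sigma$ in which the sets $\cC_k$ are listed, an order within each $\cC_k$ with $k\ge1$, and a final, possibly empty, list of distinct types from $\cC_0$. The last product in $\omega(\bT)$ equals $\prod_k\gamma(\cC(D^\sigma_k))^{-1}$. We claim that the first two products do not depend on $\sigma$ when the other two choices are fixed.

This is clear for $\prod_i\lambda^*_{T_i}$ and for the segments that end in the final list. Any other non-critical segment has the form $\cC(D)\cup\cA$, where $\cA\subsetneq\cC_k$ and both $D$ and $D\cup\{k\}$ are closed, with $k\notin D$. The servers of the components in $D$ contribute nothing to~\eqref{eq:Delta}, so
\[
\Delta(\cC(D)\cup\cA)=\sum_{n\in\cZ_k\cap\,\bigcup\cA}\ \sum_{S\in\cC_k\setminus\cA}f_{S,n}.
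\]
This depends on $\cA$ only, which proves the claim. (The same cancellation underlies \cite[Proposition 4.3]{CBL24}.) Summing over the other two choices gives the required weights, up to a common factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:forest}]
In a topological order the vectors $\one_{D_1},\dots,\one_{D_K}$ form a triangular matrix with unit diagonal. Let $\cK\subseteq\cW$ be the cone they span. By~\eqref{eq:cone}, the right-hand side of~\eqref{eq:forest} has the law of $X$ given $W\in\cK$. Since $X$ determines $W$, and $W$ has support $\cW$, identity~\eqref{eq:forest} holds exactly when $\cK=\cW$.

Suppose that Condition~\ref{cond:forest} holds. Each closed set is then the disjoint union of the maximal sets $D_k$ it contains, so its indicator lies in $\cK$. Every $w\in\cW$ is a non-negative combination of the indicators of its level sets $\{k:w_k>a\}$, $a\ge0$, and these are closed. Hence $\cK=\cW$.

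Conversely, suppose that $\cK=\cW$ and that $D_i,D_j$ are not nested, so that $i\notin D_j$ and $j\notin D_i$. The vectors $\one_{D_i\cap D_j}$ and $\one_{D_i\cup D_j}$ lie in $\cW$, and so have non-negative coordinates in the basis $(\one_{D_k})_k$. Their sum is $\one_{D_i}+\one_{D_j}$, which forces $\one_{D_i\cap D_j}=a\one_{D_i}+b\one_{D_j}$ for some $a,b\ge0$. Evaluating at $i$ and $j$ gives $a=b=0$, so $D_i$ and $D_j$ are disjoint.
\end{proof}

\section{Outlook}\label{sec:outlook}

The dynamics enter our argument only through Proposition~\ref{prop:pf}. The results therefore also hold for the FCFS matching queue of~\cite{AKRW}, which has the same stationary distribution as the c.o.c.\ system. Two questions remain open here. The first is whether the integral representation yields useful error bounds at finite $\eps$, with explicit dependence on $N$. The second is whether exponential variables conditioned on the DAG also describe the limit for policies without a product form, such as Join-the-Shortest-Queue, whose heavy-traffic behavior is raised as a question in~\cite{CBL24}.

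\end{document}
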